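\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{defn}[equation]{Definition}

\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hp}{\tfrac{\pi}{2}}
\newcommand{\st}{\;:~}

\begin{document}
\title{Harmonic curves and basketballs, one monomial at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Inverse Basketball Theorem of Martin, Savitt and Singer determines which pairs of noncrossing matchings are traced out by the preimages of two lines through the origin under a complex polynomial. We give a short, self-contained proof. The polynomial is built by repeatedly adding a small term of higher degree, and each step is justified by the fact that a sum of two positive numbers is positive.
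\end{abstract}

\maketitle

\section*{Introduction}

In 1799 Gauss \cite{Gauss} located the roots of a polynomial $f$ by intersecting the curves $\Re f=0$ and $\Im f=0$. Two centuries later, Martin, Savitt and Singer \cite{MSS} asked what such a pair of curves can look like. For $f$ monic of degree $n$, they considered more generally two of the harmonic curves
$$C_\theta(f)=\{z\st \Im(e^{-i\theta}f(z))=0\}.$$
When nonsingular, each curve joins its $2n$ ends in pairs. The two resulting noncrossing matchings cross one another exactly $n$ times, once for each root, and such a configuration is called a \emph{basketball}. Their Inverse Basketball Theorem (Theorem~\ref{IBT} below) says that all basketballs occur, for any two prescribed angles.

Two kinds of proof are in the literature. The original one \cite[\S3]{MSS} is an induction that passes from $f$ to $(z-R)f(z)$ with $R$ large. It locates the critical points of the product, proves that the curves converge inside a disk, and then confines them to sectors outside the disk. Savitt \cite[\S3]{Savitt} used the same analysis to treat any number of angles. The other kind of proof constructs a topological branched covering and converts it into a polynomial by the uniformization theorem. This is the method of Eremenko, Jakobson and Nadirashvili \cite{EJN} for one curve, and of A'Campo \cite{ACampo} for the pair $\Re f=0$, $\Im f=0$; it also applies to singular curves. Basketballs appear as well in the cell structures that Dougherty and McCammond \cite{DM} obtain from the Lyashko--Looijenga map.

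The proof given here needs neither uniformization nor any control on how curves or critical points move. We pass from $f$ to $f+\eps z^{n+1}$, and we keep track of paths that \emph{avoid} the curves. Such a path persists if its two ends run along rays where the new term has the same sign as $f$, and these rays can be written down. The resulting Lemma~\ref{lemma:add}, whose proof is one paragraph, replaces the perturbation analysis of \cite[\S3]{MSS}.

The plan of rotating a basketball and removing an ear comes from \cite{MSS}, as does the combinatorics of Section~\ref{section:comb}, which we prove again for completeness. The principle that $u+\eps v$ cannot vanish where $u$ and $v$ have the same sign is classical. It is Stern's checkerboard argument for nodal sets (see \cite{BH}), and it underlies the small perturbations of Harnack and Hilbert (see \cite{Viro}). We have not found it applied to the present theorem.

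Section~\ref{section:curves} shows how to recognize the basketball of a polynomial from the complements of its curves, and Section~\ref{section:comb} finds an ear in every basketball. The theorem is proved in Section~\ref{section:IBT}. In Section~\ref{section:more} we note that the same argument handles more than two curves.

\section{Gauss's curves and their complements}\label{section:curves}

Throughout, $f$ is a polynomial of degree $n\ge1$ with \emph{positive real} leading coefficient. Dividing by this coefficient makes $f$ monic and changes none of the curves $C_\theta(f)$. By the Cauchy--Riemann equations, $C_\theta(f)$ is nonsingular exactly when it contains no zero of $f'$. We write $D_r$ for the closed disk $|z|\le r$, $S_r$ for its boundary, and $[a,b]$ for an interval of integers. A \emph{matching} on a set is a partition of it into pairs.

An \emph{angle sequence} is a strictly increasing real sequence $(\lambda_k)_{k\in\Z}$ with $\lambda_{k+2}=\lambda_k+\pi$. Given $0\le\alpha<\beta<\pi$, take the one with $\lambda_0=\alpha$ and $\lambda_1=\beta$. As $r\to\infty$, the function $\phi\mapsto\arg f(re^{i\phi})$ is uniformly $n\phi+o(1)$, and its derivative $\Re(zf'/f)$ is $n+o(1)$. So for large $r$ the curves $C_\alpha(f)$ and $C_\beta(f)$ meet $S_r$ transversally, in points
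$$P_0,\dots,P_{4n-1}\qquad\text{with}\qquad \arg P_k=\lambda_k/n+o(1).$$
The even-numbered points lie on $C_\alpha(f)$ and the odd-numbered ones on $C_\beta(f)$. If both curves are nonsingular, their arcs in $D_r$ join these points in pairs. By transversality, the resulting matching on $[0,4n-1]$ is the same for all large $r$. As in \cite{MSS}, it is denoted $B(f,\alpha,\beta)$.

We turn to the complements. For $s\in\R$, the open set
$$H_s(f)=\{z\st \Re(e^{-is}f(z))>0\}$$
is disjoint from $C_{s+\pi/2}(f)=C_{s-\pi/2}(f)$. Call $\phi\in\R$ an \emph{$s$-direction in degree $n$} if $|n\phi-s|<\hp$. As $\rho\to\infty$ we have $\Re(e^{-is}f(\rho e^{i\phi}))\to+\infty$, uniformly on compact intervals of $s$-directions. Hence one component of $H_s(f)$ contains a tail $\{\rho e^{i\phi}\st\rho\ge\rho_0(\phi)\}$ of the ray in every $s$-direction. Call this component $U_s(f)$. Being open and connected, it is path-connected.

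\begin{defn}
The polynomial $f$ \emph{links} $s$ and $t$ if $s\equiv t\pmod{2\pi}$ and $U_s(f)=U_t(f)$. It \emph{fits} a matching $B$ on $[0,4n-1]$, with respect to a given angle sequence, if it links $\lambda_j+\hp$ and $\lambda_k-\hp$ for every ordered pair $(j,k)$ with $\{j,k\}\in B$.
\end{defn}

Thus each pair of $B$ requires two links, one running along each side of the intended arc. Two properties are immediate from the definitions.
\begin{itemize}
\item \emph{Periodicity.} We have $U_{s+2n\pi}(f)=U_s(f)$. So linking depends only on $s$ and $t$ modulo $2n\pi$, and $f$ links any two numbers congruent modulo $2n\pi$.
\item \emph{Rotation.} For $\tau\in\R$, the polynomial $\tilde f(z)=e^{i\tau}f(e^{-i\tau/n}z)$ has the same leading term as $f$, and $U_{s+\tau}(\tilde f)=e^{i\tau/n}U_s(f)$. So $\tilde f$ links $s+\tau$ and $t+\tau$ if and only if $f$ links $s$ and $t$.
\end{itemize}

\begin{prop}\label{prop:recognize}
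Suppose that $f$ fits $B$ with respect to the angle sequence of $\alpha,\beta$. Then there is a constant $c$ such that $C_\alpha(f+c)$ and $C_\beta(f+c)$ are nonsingular and $B(f+c,\alpha,\beta)=B$.
\end{prop}

\begin{proof}
For each required link $s=\lambda_j+\hp$, $t=\lambda_k-\hp$, choose a curve $\Gamma_{jk}\subset H_s(f)$ consisting of tails of the rays in directions $s/n$ and $t/n$ and a path joining their initial points. On $\Gamma_{jk}$ the function $\Re(e^{-is}f)$ is positive and tends to infinity at both ends, so it has a positive lower bound. Therefore $\Gamma_{jk}\subset H_s(f+c)$ for all small complex $c$ and all $(j,k)$. Choose such a $c$ for which no critical value of $f+c$ lies on $e^{i\alpha}\R$ or $e^{i\beta}\R$; this excludes only finitely many lines in the $c$-plane. Both curves of $f+c$ are then nonsingular.

Take $r$ large, and let $\{j,k\}\in B$. The congruence in the definition of a link forces $j\equiv k\pmod 2$, so $P_j$ and $P_k$ lie on the same curve $C$ of $f+c$. With indices read cyclically, $\Gamma_{jk}\cap D_r$ is a path avoiding $C$, from a point of $S_r$ between $P_j$ and $P_{j+2}$ to a point of $S_r$ between $P_{k-2}$ and $P_k$. By the Jordan Curve Theorem, two paths in a disk whose endpoints alternate around the boundary must meet. So the arc of $C$ starting at $P_j$ cannot end at any of the points $P_{j+2},\dots,P_{k-2}$ lying counterclockwise between $P_j$ and $P_k$. In the same way, $\Gamma_{kj}$ rules out $P_{k+2},\dots,P_{j-2}$. The arc therefore ends at $P_k$.
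\end{proof}

\section{Basketballs and their ears}\label{section:comb}

Pairs $\{a,c\}$ and $\{b,d\}$ \emph{cross} if $a<b<c<d$. Crossing is unaffected by shifting the labels cyclically.

\begin{defn}
A \emph{basketball of order $n$} is a matching on $[0,4n-1]$ consisting of $n$ pairs of even numbers and $n$ pairs of odd numbers, such that no two pairs of the same parity cross and each even pair crosses exactly one odd pair.
\end{defn}

Only the following symmetric consequence of the definition will be used.

\begin{lemma}\label{lemma:one}
In a basketball, every pair crosses exactly one other pair.
\end{lemma}

\begin{proof}
Let $\{j,k\}$ be an odd pair. The odd numbers strictly between $j$ and $k$ are matched among themselves, so there is an even number of them. Hence an odd number of even labels lie between $j$ and $k$, and one of these has its partner outside. So each of the $n$ odd pairs is crossed at least once. There are $n$ crossings in all, so each is crossed exactly once.
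\end{proof}

\begin{lemma}\label{lemma:ear}
A matching on $[0,4n-1]$ in which every pair crosses exactly one other contains an \emph{ear}, that is, two pairs $\{p,p+2\}$ and $\{p+1,p+3\}$.
\end{lemma}

\begin{proof}
Choose crossing pairs $\{a,c\}$ and $\{b,d\}$, with $a<b<c<d$ and $d-a$ minimal. Suppose that a label $x$ lies in one of the three gaps between $a,b,c,d$. The pair containing $x$ crosses neither of the chosen pairs, so it lies wholly in that gap. The pair crossing it has an element in the gap, so it too lies wholly in the gap. This contradicts minimality, and so $a,b,c,d$ are consecutive.
\end{proof}

\section{The Inverse Basketball Theorem}\label{section:IBT}

\begin{thm}[Martin--Savitt--Singer]\label{IBT}
Let $0\le\alpha<\beta<\pi$, and let $B$ be a basketball of order $n$. There is a monic polynomial $f$ of degree $n$ such that $C_\alpha(f)$ and $C_\beta(f)$ are nonsingular and $B(f,\alpha,\beta)=B$.
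\end{thm}

The idea is that adding $\eps z^{n+1}$ to a polynomial of degree $n$ creates an ear far out along the negative real axis, while all the old links survive. The mechanism is already visible in degree one.

\begin{example}
The polynomial $z$ links $-\pi$ and $\pi$ through the left half-plane. On the rays in directions $\pm2\pi/3$, both $\Re z$ and $\Re z^2$ are negative. Come in along one ray, cross to the other by a vertical segment, and go out again. For small $\eps>0$, we have $\Re(z+\eps z^2)<0$ along the whole route. The route separates the two branches of the hyperbola $C_{\pi/2}(z+\eps z^2)$, an old one through $0$ and a new one through $-1/\eps$.
\end{example}

Here is the general statement.

\begin{lemma}\label{lemma:add}
Let $f$ have degree $n$ and link $s$ and $t$, where $|s|,|t|<(n+\frac12)\pi$. Then $g=f+\eps z^{n+1}$ links $s$ and $t$ for all sufficiently small $\eps>0$.
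\end{lemma}

\begin{proof}
Put $\phi=s/(n+\frac12)$. Then $|\phi|<\pi$, and
$$n\phi-s=-\phi/2,\qquad (n+1)\phi-s=\phi/2 .$$
So $\phi$ is an $s$-direction both in degree $n$ and in degree $n+1$. Let $T_s\subset U_s(f)$ be a tail of the ray in direction $\phi$. On $T_s$, both $\Re(e^{-is}f)$ and $\Re(e^{-is}z^{n+1})$ are positive. Hence, for every $\eps>0$, the tail $T_s$ lies in $H_s(g)$, and therefore in $U_s(g)$. In the same way we get a tail $T_t\subset U_t(f)$ that lies in $U_t(g)$ for every $\eps>0$. Join $T_s$ to $T_t$ by a path in $U_s(f)=U_t(f)$. This path is compact, so it lies in $H_s(g)=H_t(g)$ when $\eps$ is small, and then $U_s(g)=U_t(g)$.
\end{proof}

\begin{prop}\label{prop:fit}
Let $B$ be a matching on $[0,4n-1]$ in which every pair crosses exactly one other. For every angle sequence, some polynomial of degree $n$ fits $B$.
\end{prop}

\begin{proof}
We use induction on $n$. If $n=1$, then $B=\{\{0,2\},\{1,3\}\}$. Each required link is between numbers congruent modulo $2\pi$, so $f=z$ fits $B$ by periodicity.

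Now let $B$ be a matching of this kind on $[0,4n+3]$. By periodicity in degree $n+1$, the problem is unchanged if we subtract an integer $d$ from all labels, modulo $4n+4$, and replace $(\lambda_k)$ by $(\lambda_{k+d})$. By Lemma~\ref{lemma:ear}, we may thus assume that $B$ contains the shifted ear $\{0,4n+2\},\{1,4n+3\}$. By rotation we may add a constant to all the $\lambda_k$, and so arrange that $\lambda_1<-n\pi<\lambda_2$. Since $\lambda_{4n+1}=\lambda_1+2n\pi$, this gives
\begin{equation}\label{eq:range}
|\lambda_\ell\pm\hp|<(n+\tfrac12)\pi\qquad\text{for all }\ell\in[2,4n+1].
\end{equation}

The pairs outside the ear form a matching $B'$ on $[2,4n+1]$ in which every pair still crosses exactly one other. Apply the induction hypothesis to $B'$, with its labels lowered by $2$, and to the sequence $(\lambda_{k+2})$. We obtain $f$ of degree $n$ that links $\lambda_j+\hp$ and $\lambda_k-\hp$ whenever $\{j,k\}\in B'$. By \eqref{eq:range} and Lemma~\ref{lemma:add}, so does $g=f+\eps z^{n+1}$ for small $\eps>0$.

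It remains to check the two links for each pair of the ear. Let $j\in\{0,1\}$ and $k=j+4n+2$, so that $\lambda_k=\lambda_j+(2n+1)\pi$. The numbers
$$\lambda_j+\hp=\lambda_{j+2}-\hp\qquad\text{and}\qquad\lambda_k-\hp=\lambda_{k-2}+\hp$$
differ by $2n\pi$, so $f$ links them by periodicity. They are among the numbers in \eqref{eq:range}, so $g$ links them too for small $\eps$. Finally, $\lambda_k+\hp$ and $\lambda_j-\hp$ differ by $2(n+1)\pi$, so $g$ links them by periodicity. Only finitely many smallness conditions have been placed on $\eps$, so it can be chosen to make $g$ fit $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{IBT}]
By Lemma~\ref{lemma:one} and Proposition~\ref{prop:fit}, some polynomial of degree $n$ fits $B$ with respect to the angle sequence of $\alpha,\beta$. Add to it the constant from Proposition~\ref{prop:recognize}, and divide by the leading coefficient.
\end{proof}

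\section{More than two curves}\label{section:more}

Lemma~\ref{lemma:add} does not mention the number of curves, so the argument also recovers the realization theorem of Savitt \cite[\S3]{Savitt}. Fix $0\le\lambda_0<\dots<\lambda_{m-1}<\pi$, and set $\lambda_{k+m}=\lambda_k+\pi$. Take a noncrossing partition of $[0,2mn-1]$ into $n$ blocks of size $2m$, and in each block $a_0<\dots<a_{2m-1}$ match $a_\ell$ with $a_{\ell+m}$. Savitt's theorem says that this matching is traced out by the curves $C_{\lambda_0}(f),\dots,C_{\lambda_{m-1}}(f)$ of some monic $f$ of degree $n$.

Only the indices in our proof change. A block of minimal span consists of consecutive labels and serves as the ear. In the inductive step, shift it so that its pairs are $\{j,\,j+2mn+m\}$ for $0\le j<m$, and rotate so that $\lambda_{m-1}<-n\pi<\lambda_m$. Then \eqref{eq:range} holds for $\ell\in[m,2mn+m-1]$. The rest of the induction, and the proof of Proposition~\ref{prop:recognize}, go through with index steps of $m$ in place of $2$. The case $m=1$ realizes every noncrossing matching by a harmonic curve.

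\end{document}
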